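\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Three free waves gain a derivative]{Three free waves gain a derivative:\\ an elementary proof of local well-posedness for the 3D modified Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"unrock proved that the modified Zakharov--Kuznetsov equation is locally well-posed in $H^s(\R^3)$ for $s>\frac12$. We give a short self-contained proof. The product of three free waves with data in $H^s$ lies in $L^p_tH^{s+1}$, locally in time, for some $p>1$. This follows from one Gaussian integral, one change of variables and a dyadic sum. The nonlinearity can then be iterated directly in $L^1_tH^s$.
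\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{mzk}
u_t+\pd_x\Delta u+\pd_x(u^3)=0,\qquad u(0)=u_0\in H^s(\R^3),\qquad s>\tfrac12 .
\end{equation}
The space variable is $z=(x,y)\in\R\times\R^2$, with dual variable $\zeta=(\xi,\eta)$. The linear group $U(t)=e^{-t\pd_x\Delta}$ is the Fourier multiplier $e^{it\phi}$, where
\[
\phi(\zeta)=\xi^3+\xi|\eta|^2 .
\]
We write $Uf$ for the free wave $t\mapsto U(t)f$. Throughout, $I=[-1,1]$, $J\subset I$ is a compact interval containing $0$, and $L^p_JE=L^p(J;E)$. Functions may be complex valued.

A \emph{solution} on $J$ is a function $u\in C(J;H^s)$ satisfying \eqref{mzk} in the sense of distributions. This makes sense because $H^s\subset L^3$. We work in the space
\[
Y_J=\{u\in C(J;H^s):\ u_t+\pd_x\Delta u\in L^1_JH^s\},\qquad
\|u\|_{Y_J}=\|u(0)\|_{H^s}+\|u_t+\pd_x\Delta u\|_{L^1_JH^s}.
\]
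For comparison with earlier work, let $X_{s,b}(J)$ be the Bourgain space of restrictions to $J$ of functions $u$ with $U(-t)u(t)\in H^b(\R;H^s)$. We prove Gr\"unrock's theorem \cite[Theorem 1]{G} in the following precise form.

\begin{theorem}\label{main}
Let $s>\frac12$. There is $\theta=\theta(s)>0$, and for every $R>0$ there is $T=T(s,R)>0$, such that the following hold on $J=[-T,T]$.
\begin{enumerate}
\item[(a)] If $\|u_0\|_{H^s}<R$, then \eqref{mzk} has exactly one solution $u\in Y_J$. It is real if $u_0$ is real.
\item[(b)] The map $u_0\mapsto u$ is Lipschitz and analytic from this ball to $Y_J$, and hence to $C(J;H^s)$.
\item[(c)] The map is also Lipschitz into $X_{s,b}(J)$ for $\frac12<b<\frac12+\theta$. For every $b>\frac12$, there is no other solution in $X_{s,b}(J)$ with the same data.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are local well-posedness. Part (c) shows that we also recover existence and uniqueness in the class used in \cite{G}.

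\subsection*{Previous results and proofs}
Gr\"unrock \cite{G} proves a trilinear estimate in Bourgain spaces by interpolating between two other trilinear estimates. The first uses a bilinear estimate, its dual, and an $L^4$ Strichartz estimate obtained through the Littlewood--Paley theorem. The second uses Kato smoothing and a maximal function estimate.

Kinoshita \cite{K} proved small data global well-posedness in the critical space $H^{d/2-1}(\R^d)$, $d\ge3$, using $U^p$ and $V^p$ spaces.

Correia, Oliveira and Silva \cite{COS} gave another proof in the range $s>d/2-1$, $d\geq3$, which also yields nonlinear smoothing. Correia and Leite \cite{CL} extended it to higher powers. This method reduces Bourgain space estimates to sublevel set estimates for the resonance function. These are proved by a case analysis, with Morse's lemma at the stationary points.

The Kenig--Ponce--Vega method has been applied to other powers of $u$ in three dimensions by Ribaud and Vento \cite{RV} and by Linares and Ramos \cite{LR}. It avoids Bourgain spaces, but it needs Kato smoothing, sharp maximal function estimates, and retarded versions of both.

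\subsection*{What is new}
The new element is the following estimate, and the proof of Theorem~\ref{main} that it gives. I have not found it in the literature.

\begin{theorem}\label{tri}
For every $s>\frac12$ there is $p\in(1,2)$ such that
\begin{equation}\label{eq:tri}
\|Uf\cdot Ug\cdot Uh\|_{L^p_IH^{s+1}}\ls\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}.
\end{equation}
\end{theorem}

The proofs above recover at least part of the derivative in $\pd_x(u^3)$ from the Duhamel integral. By \eqref{eq:tri}, the product alone recovers all of it, so the Duhamel integral needs only the triangle inequality. As a result, the proof of well-posedness uses no Bourgain or $U^p$, $V^p$ spaces, no Kato smoothing or maximal function estimates, no Littlewood--Paley theorem, no interpolation, and no stationary phase or Morse lemma. The inputs are Plancherel's theorem, the Fourier transform of a Gaussian, the inequalities of H\"older, Minkowski and Young, and $H^s\subset L^3$. We do not recover the endpoint result of \cite{K} or the nonlinear smoothing of \cite{COS}.

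The two lemmas in Section~\ref{s:free} are known in substance, and we prove them in full. Lemma~\ref{disp} is a Strichartz estimate of the kind found in \cite{LS,S,LR}; explicit integration in $\eta$ is also used in \cite{RV}. Lemma~\ref{bil} is the standard transversality estimate, which goes back to Bourgain \cite{B}; for the Zakharov--Kuznetsov equation see \cite{MP,S,K}. Herr and Kinoshita \cite{HK} combine estimates of these two types for the quadratic equation in high dimensions. The passage from free waves to $Y_J$ by Duhamel's formula follows the approach of Klainerman and Machedon \cite{KM} to wave equations.

\section{Two estimates for free waves}\label{s:free}

Fix $0<\e<\min(1,s-\frac12)$ and put
\[
q=2+\e,\qquad \frac1p=\frac12+\frac1q,\qquad \theta=1-\frac1p>0 .
\]
Implicit constants in Sections \ref{s:free} and \ref{s:tri} depend only on $s$ and $\e$.

\begin{lemma}\label{disp}
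If $\widehat f$ is supported in $\{|\zeta|\le N\}$, then $\|Uf\|_{L^q_IL^\infty}\ls N^\e\|f\|_2$.
\end{lemma}

\begin{proof}
Let $\delta=2\e/3$. The operator $e^{\Delta/N^2}U(t)$ is convolution with
\[
K_t(z)=\frac1{(2\pi)^3}\int_\R e^{ix\xi+it\xi^3-\xi^2/N^2}\int_{\R^2}e^{iy\cdot\eta-a|\eta|^2}\,d\eta\,d\xi,
\qquad a=N^{-2}-it\xi .
\]
The inner integral equals $\frac\pi a e^{-|y|^2/(4a)}$, which has modulus at most $\pi/|a|$. Since $|a|\ge N^{-2\delta}|t\xi|^{1-\delta}$,
\[
\|K_t\|_\infty\ls N^{2\delta}|t|^{\delta-1}\int_\R|\xi|^{\delta-1}e^{-\xi^2/N^2}\,d\xi\ls N^{2\e}|t|^{\delta-1}.
\]

For a test function $G$ on $I\times\R^3$, set $\Gamma=\int_IU(-t)G(t)\,dt$. Then
\[
\|e^{\Delta/(2N^2)}\Gamma\|_2^2
=\iint_{I^2}\lb K_{t-t'}*G(t'),G(t)\rb\,dt\,dt'
\ls N^{2\e}\iint_{I^2}\frac{\|G(t)\|_1\|G(t')\|_1}{|t-t'|^{1-\delta}}\,dt\,dt'.
\]
We have $(1-\delta)\frac q2=(1-\frac{2\e}3)(1+\frac\e2)<1$, so $|t|^{\delta-1}\in L^{q/2}(-2,2)$. By Young's inequality, the right side is $\ls N^{2\e}\|G\|_{L^{q'}_IL^1}^2$. The support condition on $\widehat f$ now gives
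\[
\Big|\int_I\lb U(t)f,G(t)\rb\,dt\Big|=|\lb f,\Gamma\rb|
\le e^{1/2}\|f\|_2\,\|e^{\Delta/(2N^2)}\Gamma\|_2\ls N^\e\|f\|_2\|G\|_{L^{q'}_IL^1}.
\]
Take the supremum over $G$.
\end{proof}

\begin{lemma}\label{bil}
If $\widehat f$ is supported in $\{|\zeta|\ge N/2\}$ and $\widehat h$ in $\{|\zeta|\le M\}$, where $M\le N/4$, then
\[
\|Uf\cdot Uh\|_{L^2(\R^4)}\ls \frac MN\,\|f\|_2\|h\|_2 .
\]
\end{lemma}

\begin{proof}
Write $\zeta'=(\xi',\eta')$. Up to a constant, the spatial Fourier transform of the product is $\int_{|\eta'|\le M}A(t,\zeta,\eta')\,d\eta'$, where
\[
A(t,\zeta,\eta')=\int_\R e^{it\psi(\xi')}\widehat f(\zeta-\zeta')\widehat h(\zeta')\,d\xi',
\qquad \psi(\xi')=\phi(\zeta-\zeta')+\phi(\zeta').
\]
Fix $\zeta$ and $\eta'$. The derivative $\pd_\xi\phi=3\xi^2+|\eta|^2$ lies between $|\zeta|^2$ and $3|\zeta|^2$. Hence, on the support of the integrand,
\[
\psi'(\xi')\le-\tfrac14N^2+3M^2\le-\tfrac1{16}N^2 .
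\]
The terms of $\psi$ that are cubic in $\xi'$ cancel, so $\psi'$ is affine and $\{\psi'\le-N^2/16\}$ is an interval. On this interval we substitute $\tau=\psi(\xi')$. Plancherel's theorem in $t$ gives
\[
\int_\R|A|^2\,dt=2\pi\int\frac{|\widehat f(\zeta-\zeta')\widehat h(\zeta')|^2}{|\psi'(\xi')|}\,d\xi'
\ls N^{-2}\int|\widehat f(\zeta-\zeta')\widehat h(\zeta')|^2\,d\xi'.
\]
By Plancherel's theorem in $z$ and Cauchy--Schwarz on the disc $|\eta'|\le M$,
\[
\|Uf\cdot Uh\|_{L^2(\R^4)}^2\ls M^2\iiint|A|^2\,dt\,d\eta'\,d\zeta\ls M^2N^{-2}\|f\|_2^2\|h\|_2^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{tri}}\label{s:tri}

The idea is to put the product of the highest and lowest frequencies in $L^2_tL^2$, and the middle frequency in $L^q_tL^\infty$.

Let $N,L,M$ range over $1,2,4,\dots$. Write $f=\sum_Nf_N$, where $\widehat{f_N}$ is the restriction of $\widehat f$ to $\{N/2<|\zeta|\le N\}$, or to $\{|\zeta|\le1\}$ if $N=1$. Decompose $g$ and $h$ in the same way, and set
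\[
u_N=Uf_N,\qquad v_L=Ug_L,\qquad w_M=Uh_M .
\]
We may assume that the sums are finite. Indeed, such data are dense in $H^s$, and convergence of the data in $H^s\subset L^3$ implies convergence of the product in $C(I;L^1)$.

For all $M\le N$ we have
\begin{equation}\label{pair}
N\|u_Nw_M\|_{L^2_IL^2}\ls M^{1+\e}\|f_N\|_2\|h_M\|_2 .
\end{equation}
If $M\le N/4$, this follows from Lemma~\ref{bil}. Otherwise $N\le2M$, and it follows from Lemma~\ref{disp} and $\|u_Nw_M\|_{L^2_IL^2}\le\|f_N\|_2\|w_M\|_{L^2_IL^\infty}$.

Next, if $r>0$ and $\widehat{F_N}$ is supported in $\{|\zeta|\le3N\}$, then
\begin{equation}\label{sum}
\Big\|\sum_NF_N\Big\|_{H^r}^2\ls\sum_NN^{2r}\|F_N\|_2^2 .
\end{equation}
To see this, apply Cauchy--Schwarz to $\sum_N\widehat{F_N}(\zeta)$, use $\sum_{N\ge\max(1,|\zeta|/3)}N^{-2r}\ls\lb\zeta\rb^{-2r}$, and integrate in $\zeta$.

Now split $\sum u_Nv_Lw_M$ into six parts according to the order of $N,L,M$, breaking ties arbitrarily. By symmetry, it suffices to bound the sum over any set of triples with $N\ge L\ge M$. For fixed $L$ and $M$, let $S_{L,M}$ be the sum of $u_Nv_Lw_M$ over the values of $N$ that occur. At each time, \eqref{sum} with $r=s+1$ gives
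\[
\|S_{L,M}\|_{H^{s+1}}\ls\|v_L\|_\infty\Big(\sum_{N\ge L}N^{2s+2}\|u_Nw_M\|_2^2\Big)^{1/2}.
\]
By H\"older's inequality in time, Lemma~\ref{disp} and \eqref{pair},
\begin{align*}
\|S_{L,M}\|_{L^p_IH^{s+1}}
&\ls\|v_L\|_{L^q_IL^\infty}\Big(\sum_{N\ge L}N^{2s+2}\|u_Nw_M\|_{L^2_IL^2}^2\Big)^{1/2}\\
&\ls L^\e M^{1+\e}\,\|f\|_{H^s}\|g_L\|_2\|h_M\|_2\\
&\ls (LM)^{\frac12+\e-s}\,\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}.
\end{align*}
The last step uses $M\le(LM)^{1/2}$. Since $\frac12+\e-s<0$, the sum over dyadic $L$ and $M$ converges. \qed

\section{Proof of Theorem \ref{main}}\label{s:lwp}

\subsection*{Superpositions of free waves}
For $j=1,2,3$ and $t\in J$, suppose that
\begin{equation}\label{sup}
u_j(t)=\int m_j(t,\omega)\,U(t)f_j(\omega)\,d\mu_j(\omega),
\end{equation}
where $m_j$ is a measurable scalar function with $|m_j|\le1$, and $f_j\in L^1(\mu_j;H^s)$. The integrals converge in $H^s\subset L^3$, so we may multiply them out. Minkowski's inequality and \eqref{eq:tri} give
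\begin{equation}\label{transfer}
\|u_1u_2u_3\|_{L^p_JH^{s+1}}\ls\prod_{j=1}^3\|f_j\|_{L^1(\mu_j;H^s)} .
\end{equation}

If $u\in Y_J$ and $F=u_t+\pd_x\Delta u$, Duhamel's formula reads
\[
u(t)=U(t)u(0)+\int_0^tU(t)\big[U(-\omega)F(\omega)\big]\,d\omega .
\]
Thus $u\mapsto(u(0),F)$ identifies $Y_J$ with the Banach space $H^s\times L^1_JH^s$, and $\sup_{t\in J}\|u(t)\|_{H^s}\le\|u\|_{Y_J}$. The formula also has the form \eqref{sup}: the measure is Lebesgue measure on $J$ together with one extra atom carrying $u(0)$, the function $m$ takes the values $0,\pm1$, and the $L^1(\mu;H^s)$ norm equals $\|u\|_{Y_J}$. So H\"older's inequality in time and \eqref{transfer} give, with $C$ independent of $J$,
\begin{equation}\label{Y}
\|\pd_x(u_1u_2u_3)\|_{L^1_JH^s}\le|J|^\theta\|u_1u_2u_3\|_{L^p_JH^{s+1}}\le C|J|^\theta\prod_{j=1}^3\|u_j\|_{Y_J}.
\end{equation}

\subsection*{Parts (a) and (b)}
The solutions in $Y_J$ are the fixed points of
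\[
\Phi(u)(t)=U(t)u_0-\int_0^tU(t-t')\,\pd_x(u^3)(t')\,dt' .
\]
By \eqref{Y}, with all unmarked norms taken in $Y_J$,
\begin{align}
\|\Phi(u)\|&\le\|u_0\|_{H^s}+C|J|^\theta\|u\|^3,\notag\\
\|\Phi(u)-\Phi(v)\|&\le C|J|^\theta\big(\|u\|^2+\|u\|\|v\|+\|v\|^2\big)\|u-v\|.\label{diff}
\end{align}
Choose $T\le1$ with $24C(2T)^\theta R^2\le1$, and let $J=[-T,T]$. Then $\Phi$ maps the ball $\{\|u\|\le2R\}$ into itself, with Lipschitz constant at most $\frac12$. This gives a solution. The solutions $u,v$ obtained from two data $u_0,v_0$ satisfy
\[
\|u-v\|\le\|u_0-v_0\|_{H^s}+\tfrac12\|u-v\|,
\]
so the solution map is Lipschitz.

The iterates $\Phi^n(0)$ are continuous polynomials in $u_0$, and they converge uniformly on the complex ball $\|u_0\|_{H^s}<R$. Hence the solution map is analytic. Since $\phi$ is odd, $U(t)$ preserves real functions, so real data give real solutions.

For uniqueness in all of $Y_J$, let $u,v\in Y_J$ be two solutions with the same data. The set of times at which they agree is closed and contains $0$. Let $t_0$ belong to this set. Translate $t_0$ to $0$ and apply \eqref{diff} on a short neighbourhood of $t_0$ in $J$. The $Y$ norms of $u$ and $v$ on this neighbourhood are at most $2\|u\|_{Y_J}$ and $2\|v\|_{Y_J}$. If it is short enough, we get $\|u-v\|\le\frac12\|u-v\|$ there. So the set is also open in $J$, and $u=v$. This completes the proof of local well-posedness.

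\subsection*{Part (c)}
Let $u\in X_{s,b}(J)$ be a solution, with $b>\frac12$. Write $u(t)=U(t)V(t)$ on $J$, where $V\in H^b(\R;H^s)$, and let $\widetilde V$ be the Fourier transform of $V$ in time. By Cauchy--Schwarz, $\widetilde V\in L^1(\R;H^s)$. Therefore
\[
u(t)=\frac1{2\pi}\int_\R e^{it\omega}\,U(t)\widetilde V(\omega)\,d\omega
\]
has the form \eqref{sup}. By \eqref{transfer}, $\pd_x(u^3)\in L^1_JH^s$. Hence $u\in Y_J$, and $u$ is the solution from (a).

Conversely, let $u$ be the solution from (a), and put $V(t)=U(-t)u(t)$. Then $V'=-U(-t)\pd_x(u^3)$. By the second inequality in \eqref{Y} and by (b), the map $u_0\mapsto V$ is Lipschitz into $W^{1,p}(J;H^s)$. Extend $V$ to $\R$ by reflection and a cutoff. It remains to use the one-dimensional Sobolev embedding
\[
W^{1,p}(\R;H^s)\subset H^b(\R;H^s),\qquad b<\tfrac32-\tfrac1p=\tfrac12+\theta .
\]
This embedding follows from the Hausdorff--Young inequality for Hilbert space valued functions, which gives $\lb\omega\rb\widetilde V\in L^{p'}(\R;H^s)$, and from H\"older's inequality. Indeed, $\frac12=\frac1{p'}+\frac1q$, and $\lb\omega\rb^{b-1}\in L^q(\R)$ for these $b$. \qed

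\section{Other dimensions and powers}

The same argument gives local well-posedness of $u_t+\pd_x\Delta u\pm\pd_x(u^k)=0$ in $H^s(\R^d)$ for all integers $d,k\ge3$ and all
\[
s>s_c=\frac d2-\frac2{k-1}.
\]
This is the well-posedness part of the theorem of Correia and Leite \cite{CL} for this equation. Take $0<\e<\min(1,s-s_c)$ and make the following changes.

In Lemma~\ref{disp}, the Gaussian integral is at most $(\pi/|a|)^{(d-1)/2}\ls N^{d-3}/|a|$, so the bound becomes $N^{(d-3)/2+\e}$. In Lemma~\ref{bil}, the disc becomes a ball in $\R^{d-1}$, so the bound becomes $M^{(d-1)/2}/N$. Thus \eqref{pair} holds with $M^{(d-1)/2+\e}$ in place of $M^{1+\e}$. In \eqref{sum}, replace $3N$ by $kN$.

Order the frequencies as $N_1\ge\dots\ge N_k$. Treat the first three factors as in Section~\ref{s:tri}, and bound the others by $\|U(t)f_N\|_\infty\ls N^{d/2}\|f_N\|_2$. The factor $L^\e M^{1+\e}$ is replaced by
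\[
(N_2N_3)^\e\,N_2^{(d-3)/2}N_3^{(d-1)/2}\prod_{j=4}^kN_j^{d/2}\le(N_2\cdots N_k)^{s_c+\e}.
\]
The inequality holds because the frequencies are nonincreasing, while the exponents $\frac{d-3}2,\frac{d-1}2,\frac d2,\dots,\frac d2$ are nondecreasing and have mean $s_c$. This proves the $k$-linear version of \eqref{eq:tri}. Finally, $s_c\ge\frac d2-\frac dk$, so $H^s\subset L^k$, and Section~\ref{s:lwp} applies with $k$ factors in place of three.

\end{document}
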